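\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4-1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}

\begin{document}

\title{Static realization of the Hofstadter Hamiltonian with ultracold atoms in a frustrated optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the Hofstadter Hamiltonian can be realized without periodic driving, rotation or internal atomic states. We construct a planar triangular superlattice with real, non-negative nearest-neighbor tunneling whose highest bands form two time-reversed copies of the Hofstadter model, for any flux pattern and with an error independent of the system size. For bosons with contact interactions we prove that, at strong coupling and close to the upper edge of the spectrum, the gas locally selects one direction of the field and has the ground-state energy density of the hard-core Hofstadter model, up to arbitrarily small errors. Within the single-band description these bounds hold for all times and all system sizes, so the heating that limits driven realizations is absent.
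\end{abstract}

\maketitle

The Harper-Hofstadter Hamiltonian~\cite{hh} is the basic lattice model of quantum Hall physics. Its bands carry Chern numbers, and for strongly repulsive bosons numerical studies find Laughlin ground states~\cite{sorensen}. Aidelsburger \emph{et al.}~\cite{source} and Miyake \emph{et al.}~\cite{miyake} implemented it for neutral atoms by laser-assisted tunneling in a tilted lattice. In Ref.~\cite{source} two Zeeman states were shown to feel opposite fields, as required for the quantum spin Hall effect. Driven lattices have since given access to the Chern number~\cite{chern}, a two-atom Laughlin state~\cite{leonard} and a three-atom Pfaffian state~\cite{kwan}.

An interacting gas, however, absorbs energy from a drive. The absorption can be slow~\cite{abanin}, but it generically continues to infinite temperature~\cite{dalessio} and is one of the obstacles to larger systems~\cite{wanckel}. Rotating lattices~\cite{williams} are stationary in a co-moving frame but have to balance the centrifugal force. Smoothly strained lattices~\cite{tian} are static, but their field decreases with the sample size. For classical waves, a real lattice can contain the Hofstadter model together with its complex conjugate. This has been achieved with highly excited modes of ring resonators~\cite{hafezi} and with crossed couplings~\cite{circuits}, neither of which provides a stable many-body state of atoms in a plane. For interacting particles there is numerical evidence of spontaneously chiral topological states in dipolar and twisted bilayer systems~\cite{numerics}. Finally, complex phases can be encoded in the ground states of real Hamiltonians on specially designed graphs~\cite{childs}, and some real two-dimensional spin models can simulate any local Hamiltonian~\cite{cubitt}. The latter construction encodes the simulated particles in many spins, with couplings that grow with the system size.

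In this Letter we give an explicit static lattice in which the atoms themselves are the particles of the Hofstadter model. It uses 18 wells per Hofstadter site, one internal state and contact interactions, and none of its parameters depends on the system size. The doubling into two time-reversed copies is taken from Refs.~\cite{hafezi,circuits}. The new elements are a planar geometry that places both copies at the edge of the spectrum for arbitrary flux, and a proof that interactions select one of them. We first derive the two-component Hamiltonian of Ref.~\cite{source}, then add interactions, and finally bound the deviation from the Hofstadter ground-state energy at all times. No experiments or simulations are reported.

Our setting is a triangular lattice of wells $r=(x,y)$, with links along $(1,0)$, $(0,1)$ and $(1,1)$, described by
\begin{align}
\hat H=&-\sum_{\langle rr'\rangle}J_{rr'}\big(\hat b_r^\dagger\hat b_{r'}+\mathrm{h.c.}\big)
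-\sum_r\epsilon_r\hat n_r\nonumber\\
&-\frac U2\sum_r\hat n_r(\hat n_r-1),
\label{eq:H}
\end{align}
with $J_{rr'}\ge0$ and $U\ge0$. On a connected lattice the bosonic ground state at fixed atom number is unique and positive by the Perron-Frobenius theorem, so it cannot be chiral. On a bipartite lattice the same holds, up to signs, for the highest state. We therefore use the \emph{highest} states of a \emph{frustrated} lattice, that is, the lowest states of $-\hat H$. They are occupied at negative absolute temperature, which has been reached with attractive bosons in cubic~\cite{braun} and triangular~\cite{hasan} lattices.

We divide the lattice into blocks of $6\times3$ wells with local coordinates $x=0,\dots,5$ and $y=0,1,2$. The blocks $j=(m,n)$ form a finite connected region $\Lambda$ of a square lattice with $L\ge2$ sites. Given any Peierls phases $\phi_{m,n}\in[-\pi,\pi]$, we assign to the wells of block $(m,n)$ the angles
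\begin{equation}
\theta(x,y)=\frac{2\pi}{3}(x+y)+\kappa\max(x-1,0),
\label{eq:theta}
\end{equation}
with $\kappa=\phi_{m,n}/4$. Each triangle in the block has one horizontal, one vertical and one diagonal link. We define $\hat T=\sum_r c_r\hat b_r$ on its three wells, with
\begin{equation}
c_r=\sin\big(\tfrac{2\pi}3+\kappa'\big),\quad\sin\tfrac{2\pi}3,\quad\sin\big(\tfrac{2\pi}3-\kappa'\big)
\label{eq:c}
\end{equation}
for the well opposite to the horizontal, vertical and diagonal link, respectively. Here $\kappa'=0$ for triangles between the columns $x=0$ and $x=1$, and $\kappa'=\kappa$ otherwise. The tunnel couplings and offsets inside the blocks are chosen such that their contribution to $-\hat H$ is
\begin{equation}
\hat H_{\rm blk}=J\sum_{\rm triangles}\hat T^\dagger\hat T .
\end{equation}
All $c_r$ are positive because $|\kappa|\le\pi/4$, so $0<J_{rr'}\le2J$. Each block has exactly two orbitals of zero energy,
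\begin{equation}
\psi_{\uparrow,\downarrow}=\tfrac1{\sqrt{18}}\,\ee^{\pm\ii[\theta(x,y)+\pi(m+n)/6]},
\label{eq:psi}
\end{equation}
and all others have energy at least $\Delta=\gamma J$, where $\gamma>0$ is an absolute constant (see Appendix). The chirality of this doublet takes the place of the atomic spin.

Neighboring blocks are joined by three links of equal strength $t$. The first well of each link lies in the left or lower block:
\begin{align}
x:&\ \ (5,0)\text{--}(0,0),\ \ (5,0)\text{--}(0,1),\ \ (5,1)\text{--}(0,1),\nonumber\\
y:&\ \ (0,2)\text{--}(0,0),\ \ (0,2)\text{--}(1,0),\ \ (1,2)\text{--}(1,0).
\label{eq:links}
\end{align}
These are nearest-neighbor links of the triangular lattice, and all other links between blocks are switched off. The three amplitudes for reversing the chirality are $120^\circ$ apart and cancel. Projected onto the doublets, the links therefore contribute $\hat H_\uparrow+\hat H_\downarrow$ to $-\hat H$, where
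\begin{align}
\hat H_{s}=-K\sum_{m,n}\big(&\ee^{\pm\ii\phi_{m,n}}\hat a^\dagger_{m+1,n,s}\hat a_{m,n,s}\nonumber\\
&+\hat a^\dagger_{m,n+1,s}\hat a_{m,n,s}\big)+\mathrm{h.c.}
\label{eq:hof}
\end{align}
Here $K=t/(6\sqrt3)$, $\hat a^\dagger_{j,s}$ creates an atom in the orbital $\psi_s$ of block $j$, and the upper sign refers to $s=\,\uparrow$. This is the effective Hamiltonian of Ref.~\cite{source} for both spin components, with isotropic tunneling. The choice $\phi_{m,n}=\Phi(m+n)$ modulo $2\pi$ gives a uniform flux of any rational or irrational value. Every other flux pattern is available as well.

The doublets are designed such that the contact interaction also conserves the chirality. With $u=U/18$ and $\hat N_j=\hat n_{j\uparrow}+\hat n_{j\downarrow}$, the full projection of $-\hat H$ is
\begin{equation}
\hat H_{\rm eff}=\hat H_\uparrow+\hat H_\downarrow+u\sum_j\Big[\tfrac12\hat N_j(\hat N_j-1)+\hat n_{j\uparrow}\hat n_{j\downarrow}\Big].
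\label{eq:eff}
\end{equation}
For atoms of one chirality this is the repulsive Hofstadter-Bose-Hubbard model, at any ratio $u/K$.

The accuracy of the projection can be stated explicitly. For $N$ atoms let $z=2tN+UN(N-1)/2$, and let $P$ project onto the states with all atoms in doublets. If $\Delta\ge6z$, an isometry $\Gamma$ maps these states onto the span of the highest eigenstates of $\hat H$, with
\begin{equation}
\big\|\Gamma^\dagger(-\hat H)\Gamma-\hat H_{\rm eff}\big\|\le\frac{9z^2}{4\Delta},\qquad
\|\Gamma-P\|\le\frac{2z}{\Delta}.
\label{eq:acc}
\end{equation}
For one atom the error is $9t^2/\Delta$, whatever the size of the lattice. The overall sign is then irrelevant, since $\hat a\to(-1)^{m+n}\hat a$ reverses it. The single-particle result also applies to spin-polarized fermions. There the holes of a nearly full lattice occupy the bands of Eq.~(\ref{eq:hof}) in the ordinary ground state, and no negative temperature is needed.

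For an extended Bose gas Eq.~(\ref{eq:acc}) is not sufficient, because $z$ grows with $N$. Moreover, small corrections could slowly reverse the chirality of the atoms and destroy a quantum Hall state. We exclude both problems by making the polarized state an extremum of the energy. The last term of Eq.~(\ref{eq:eff}) is the bosonic Hund's rule known from $p$ orbitals and frustrated plaquettes~\cite{hund}. For $K\ll u$ and between four and five atoms per block, it leaves four states $\ket{s,\nu}$ in each block, with $4+\nu$ atoms in the orbital $\psi_s$ and $\nu=0,1$. The fifth atoms are hard-core bosons with tunneling amplitude $5K$. They move only between blocks of equal chirality, as in double exchange~\cite{zener}.

We characterize the state of the gas by two observables. The first, $\hat H_{\rm hc}$, is obtained from $\hat H_\uparrow+\hat H_\downarrow$ by replacing $K$ with $5K$ and $\hat a_{j,s}$ with $\hat B_{j,s}=\ket{s,0}\!\bra{s,1}_j$, and adding $-\mu\sum_{j,s}\hat B_{j,s}^\dagger\hat B_{j,s}$. The chemical potential $|\mu|\le20K$ sets the filling. We write $E_{\rm hc}$ for the ground-state energy, over all fillings, of its fully polarized sector, which is the usual hard-core Hofstadter model on $\Lambda$. The second observable counts the bonds on which the chirality is not aligned,
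\begin{equation}
\hat W=\sum_{\langle jl\rangle}\Big(1-\sum_s\hat\pi_{j,s}\hat\pi_{l,s}\Big),
\end{equation}
where $\hat\pi_{j,s}$ projects block $j$ onto $\ket{s,0}$ and $\ket{s,1}$. The microscopic dynamics conserves
\begin{equation}
\hat F=-\hat H-(4u+\mu)(\hat N-4L)-6uL ,
\end{equation}
whose lowest eigenvalue we denote by $F_{\min}$.

Our main result is the following. \emph{There are constants $\varepsilon_0,C>0$, independent of $\Lambda$, $\mu$ and the phases $\phi_{m,n}$, with this property. Let $\varepsilon=K/u\le\varepsilon_0$ and $\Delta\ge u/\varepsilon^3$. Then every initial state with $\langle\hat F\rangle\le F_{\min}+\eta L$, evolving under Eq.~(\ref{eq:H}), satisfies at all times}
\begin{align}
\frac{\langle\hat W\rangle}{L}&\le C\varepsilon+\frac{\eta}{\varepsilon K},\label{eq:walls}\\
0\le\frac{\langle\hat H_{\rm hc}\rangle-E_{\rm hc}}{L}&\le C\varepsilon K+\eta .\label{eq:energy}
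\end{align}

For $\eta\le\varepsilon^2K$, all but a fraction of order $\varepsilon$ of the bonds are thus aligned, and the energy per site exceeds that of the Hofstadter ground state only by an amount of order $\varepsilon K$. Neither error grows with time or system size. For fixed $\Lambda$ and $\varepsilon\to0$, the two bounds force the extremal states of $\hat F$ into the span of the hard-core Hofstadter ground states and their complex conjugates. Wherever that model has a fractional quantum Hall ground state, the static lattice inherits it, with either sign of the field.

The alignment needs no additional locking term of the kind used in Ref.~\cite{cubitt}. A domain wall acts as a cut through the lattice. Complex conjugation of the state on one side reverses the field there at no cost in energy, after which the cut can be closed. We show in the Appendix that closing it gains at least $6K^2/u$ per bond, whereas virtual tunneling across the wall gains at most $5K^2/u$. The argument does not require any knowledge of the ground state, which is why it applies at every flux and filling.

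The absence of a drive has a price. The coupling $K$ is a small fraction of $J$, and the regime covered by our many-body proof, $K\le\varepsilon^4\Delta$, lies far below present experimental energy scales. We have not optimized the blocks or the constants. Equation~(\ref{eq:walls}) establishes alignment over distances that diverge as $\varepsilon\to0$, not long-range order at fixed $\varepsilon$. For free atoms the chirality, unlike the spin in Ref.~\cite{source}, is conserved only up to the error in Eq.~(\ref{eq:acc}), which can open a small gap in helical edge states. Higher bands, technical noise and state preparation are outside our analysis.

In conclusion, a time-independent planar lattice with real tunneling is sufficient to realize the Hofstadter Hamiltonian at arbitrary flux, together with its time-reversed partner. With contact interactions the gas chooses a direction of the field, and energy conservation keeps it close to the interacting Hofstadter ground-state energy indefinitely. Smaller blocks adapted to a particular flux may allow larger energy scales, and it would be interesting to find out how far the polarized phase extends beyond the perturbative regime.

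\subsection*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Block orbitals and effective couplings}

Any three angles satisfy
\begin{align}
\sin(\theta_3-\theta_2)\ee^{\ii\theta_1}&+\sin(\theta_1-\theta_3)\ee^{\ii\theta_2}\nonumber\\
&+\sin(\theta_2-\theta_1)\ee^{\ii\theta_3}=0 .
\end{align}
Traverse a triangle such that its horizontal and vertical links are passed in the positive direction. The angle~(\ref{eq:theta}) then increases by $2\pi/3+\kappa'$, $2\pi/3$ and $2\pi/3-\kappa'$ (mod $2\pi$) on the horizontal, vertical and diagonal link. Hence every $\hat T$ annihilates both orbitals~(\ref{eq:psi}).

Since $c_r\neq0$, the amplitudes of a zero mode on two wells of a triangle determine the third. All triangles of a block are connected through shared links, so there are at most two independent zero modes. Each column carries the values $\ee^{\ii\theta}\propto1,\zeta,\zeta^2$, with $\zeta=\ee^{2\pi\ii/3}$, which gives
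\begin{equation}
\sum_r\ee^{2\ii\theta_r}=\sum_r\ee^{4\ii\theta_r}=0 .
\label{eq:design}
\end{equation}
In particular $\psi_\uparrow$ and $\psi_\downarrow$ are orthonormal. The third eigenvalue of the block is therefore positive. It is continuous in $\kappa\in[-\pi/4,\pi/4]$, and its minimum defines $\Delta=\gamma J$.

For the three $x$ links of Eq.~(\ref{eq:links}), $\ee^{\ii\theta}$ takes the values $\ee^{4\ii\kappa}(\zeta^2,\zeta^2,1)$ on the first wells $r$ and $(1,\zeta,\zeta)$ on the second wells $r'$. Thus
\begin{align}
\sum\ee^{\ii(\theta_r+\theta_{r'})}&=\ee^{4\ii\kappa}(\zeta^2+1+\zeta)=0,\\
\sum\ee^{\ii(\theta_r-\theta_{r'})}&=\ee^{4\ii\kappa}(2\zeta^2+\zeta)=-\sqrt3\,\ee^{\ii\pi/6}\ee^{4\ii\kappa}.
\end{align}
The first sum governs reversal of the chirality. The second, multiplied by $t\,\ee^{-\ii\pi/6}/18$, is the amplitude $-K\ee^{\ii\phi_{m,n}}$ for $\uparrow$ atoms. The $y$ links give the same sums without the factor $\ee^{4\ii\kappa}$. This proves Eq.~(\ref{eq:hof}).

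In the interaction we insert $\hat b_r\to\psi_\uparrow(r)\hat a_\uparrow+\psi_\downarrow(r)\hat a_\downarrow$. By Eq.~(\ref{eq:design}) all terms that change the chirality vanish, and
\begin{equation}
\sum_r\hat b_r^{\dagger2}\hat b_r^2\to\tfrac1{18}\big(\hat a_\uparrow^{\dagger2}\hat a_\uparrow^2+\hat a_\downarrow^{\dagger2}\hat a_\downarrow^2+4\hat n_\uparrow\hat n_\downarrow\big),
\end{equation}
which yields Eq.~(\ref{eq:eff}).

\section{Accuracy at fixed atom number}

We use a standard subspace perturbation argument~\cite{davis}. Write $-\hat H=\hat H_{\rm blk}+v$ and $Q=1-P$, so that $\hat H_{\rm blk}P=0$ and $\hat H_{\rm blk}\ge\Delta Q$. No well belongs to more than two of the links~(\ref{eq:links}), hence $\|v\|\le z$. By Weyl's inequality, $-\hat H$ has exactly ${\rm rank}\,P$ eigenvalues in $[-z,z]$, and all others are at least $\Delta-z$.

Let $h$ be the restriction of $-\hat H$ to the corresponding subspace, and let $X$ and $Y$ be the restrictions of $Q$ and $P$ to it. Then
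\begin{equation}
Xh=Q(-\hat H)QX+QvY,\quad Yh=\hat H_{\rm eff}Y+PvX .
\end{equation}
The first equation and $Q(-\hat H)Q\ge(\Delta-z)Q$ give
\begin{equation}
\xi\equiv\|X\|\le\frac{z}{\Delta-2z}\le\frac{3z}{2\Delta}\le\frac14 .
\end{equation}
The singular values of $Y$ lie in $[\sqrt{1-\xi^2},1]$, so the unitary factor $\Gamma^\dagger$ of its polar decomposition obeys $\|Y-\Gamma^\dagger\|\le\xi^2$. The second equation now gives
\begin{equation}
\|\Gamma^\dagger h-\hat H_{\rm eff}\Gamma^\dagger\|\le z\xi+2z\xi^2\le\frac{9z^2}{4\Delta}.
\end{equation}
The same singular values give $\|Y^\dagger-P\|=\xi$, so that $\|\Gamma-P\|\le\xi+\xi^2\le2z/\Delta$. This proves Eq.~(\ref{eq:acc}).

\section{Energy of domain walls}

\subsection{Second-order Hamiltonian}

The projection of $\hat F$ onto the doublets is $H_0+V$, with
\begin{align}
H_0&=u\sum_j\big[\tfrac12(\hat N_j-4)(\hat N_j-5)+\hat n_{j\uparrow}\hat n_{j\downarrow}\big],\nonumber\\
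V&=\hat H_\uparrow+\hat H_\downarrow-\mu\sum_j(\hat N_j-4).
\end{align}
Let $p$ project onto the kernel of $H_0$, which is spanned by products of the states $\ket{s,\nu}$. Then $pVp$ coincides there with $\hat H_{\rm hc}$, and we define
\begin{equation}
G=pVp-pV\,\frac{1-p}{H_0}\,Vp .
\end{equation}
For $D\subseteq\Lambda$ let $G(D)$ be the analogous operator for $\uparrow$ atoms on $D$, using only the bonds inside $D$, and let $E(D)$ be its lowest eigenvalue. We shall prove that, on the range of $p$,
\begin{equation}
G\ge E(\Lambda)+\varepsilon K\hat W .
\label{eq:tension}
\end{equation}

After one hop, each block still has at least three atoms of its original chirality and at most one of the other. Hence $G$ conserves all labels $s_j$. We fix them, which divides $\Lambda$ into $D_\uparrow$ and $D_\downarrow$ with $w$ wall bonds in between. A hop across a wall creates a block of mixed chirality, and other hops do not, so the two do not interfere. Therefore
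\begin{equation}
G=G(D_\uparrow)+G(D_\downarrow)^*-R,
\end{equation}
where $R\ge0$ collects the virtual hops across walls and the star denotes complex conjugation.

For a block $j$ let $\partial j$ be the set of its $d_j\le4$ neighbors across a wall, so that $\sum_jd_j=2w$. We write $A_j=\sum_{l\in\partial j}\ee^{\ii\alpha_{jl}}\hat B_l$, where $\hat B_l$ lowers $\nu_l$ and $\alpha_{jl}$ is the Peierls phase of the hop $l\to j$. The bounds below hold for any such phases.

\subsection{Tunneling across a wall}

Consider a minority atom entering block $j$. If the donor goes from five atoms to four, the matrix element has modulus $\sqrt5K$ and the intermediate energy is at least $4u$. If the donor goes from four to three, these values are $2K$ and $5u$, and different donors lead to orthogonal states. Hence
\begin{equation}
R\le\frac54\,\varepsilon K\sum_j\Big[A_j^\dagger A_j+\sum_{l\in\partial j}(1-\nu_l)\Big].
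\end{equation}
Up to phases, $A_j$ is the lowering operator of the sum of $d_j$ spins $1/2$. If $\rho$ of the neighbors have $\nu_l=1$, then $A_j^\dagger A_j\le\rho(d_j-\rho+1)$. The bracket is at most $\rho(d_j-\rho)+d_j\le2d_j$, and so
\begin{equation}
G\ge E(D_\uparrow)+E(D_\downarrow)-5\varepsilon Kw .
\label{eq:loss}
\end{equation}

\subsection{Closing the cut}

Now give all blocks the chirality $\uparrow$. As a trial state $\chi$ for $G(\Lambda)$ take the product of ground states of $G(D_\uparrow)$ and $G(D_\downarrow)$, each with a definite atom number. A hop on a former wall bond changes these numbers. It therefore has no first-order contribution and does not interfere with hops inside the domains.

The second-order contribution of these bonds arises from three mutually orthogonal kinds of intermediate state.
(i) A bond with occupations $(4,5)$ goes to $(3,6)$, with squared amplitude $24K^2$ and energy $2u$.
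(ii) Block $j$ goes from four atoms to three, and a neighbor from four to five, with $20K^2$ and $u$.
(iii) Block $j$ goes from five atoms to six, and a neighbor from five to four, with $30K^2$ and $u$.

Let $\rho_j$ count the neighbors $l\in\partial j$ with $\nu_l\ne\nu_j$. Sharing the contribution (i) between the two ends of each bond, the energy gain is
\begin{equation}
\varepsilon K\sum_j\big\langle6\rho_j+20(1-\nu_j)A_jA_j^\dagger+30\nu_jA_j^\dagger A_j\big\rangle_\chi .
\end{equation}
From $[A_j,A_j^\dagger]=\sum_{l\in\partial j}(1-2\nu_l)$ we obtain
\begin{equation}
(1-\nu_j)A_jA_j^\dagger+\nu_jA_j^\dagger A_j\ge d_j-2\rho_j .
\end{equation}
Both operators on the left are non-negative, so we may lower the coefficients $20$ and $30$ to $3$. Each block then contributes at least $6\rho_j+3(d_j-2\rho_j)=3d_j$, and
\begin{equation}
E(\Lambda)\le E(D_\uparrow)+E(D_\downarrow)-6\varepsilon Kw .
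\end{equation}
Together with Eq.~(\ref{eq:loss}) this proves Eq.~(\ref{eq:tension}).

The same construction at first order shows that $\hat H_{\rm hc}\ge E_{\rm hc}$ on the whole Fock space. Indeed, $\hat H_{\rm hc}$ commutes with all $\hat\pi_{j,s}$. In each sector we take ground states of definite atom number on $D_\uparrow$ and $D_\downarrow$, conjugate the second, and set $\nu=0$ on all remaining blocks. This gives a state of the polarized model with the same energy.

\section{Bounds independent of the system size}

We now pass from $G$ to the microscopic Hamiltonian. The method is local perturbation theory with extensive errors~\cite{bravyi}, extended here to unbounded occupations. Throughout, $\varepsilon$ is sufficiently small, $C$ denotes absolute constants, and $\inf$ is the bottom of the spectrum.

\subsection{A local projection estimate}

Let each block carry a projector $q_j$. For a set $X$ of blocks put $p_X=\prod_{j\in X}(1-q_j)$ and $q_X=1-p_X$. Let $Z=\sum Z_X$ be a sum of Hermitian terms, each acting on a set $X$ of at most $k$ blocks, with each block in at most $k$ terms. Assume $\|Z_X\|\le\beta$, $\|q_XZ_Xp_X\|\le\delta$ and $g\ge4k\beta$. If $\lambda$ is the bottom of the spectrum of $p_\Lambda Zp_\Lambda$ on the range of $p_\Lambda$, then
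\begin{equation}
g\sum_jq_j+Z\ge\lambda-\frac{2k^2\delta^2}{g}L .
\label{eq:lemma}
\end{equation}

To see this, apply the Cauchy-Schwarz inequality to the off-diagonal part of each term:
\begin{equation}
Z_X\ge p_XZ_Xp_X-\Big(\beta+\frac g{2k}\Big)q_X-\frac{2k\delta^2}{g}.
\end{equation}
There are at most $kL$ terms, and $\sum_Xq_X\le k\sum_jq_j$. The left side of Eq.~(\ref{eq:lemma}) is thus at least
\begin{equation}
\Big(\frac g2-k\beta\Big)\sum_jq_j+\sum_Xp_XZ_Xp_X-\frac{2k^2\delta^2}{g}L .
\end{equation}
This operator commutes with all $q_j$. In the sector where $q_j=1$ exactly on a set $D$, the second sum contains only the terms that avoid $D$. It is at least $\lambda-k\beta|D|$, since replacing the states on $D$ by states with $q_j=0$ restores at most $k|D|$ terms. Equation~(\ref{eq:lemma}) follows from $g/2\ge2k\beta$.

\subsection{Large occupations and excited orbitals}

Let $\hat N_j$ now count all atoms in block $j$. Write $\hat F=\hat H_{\rm blk}+\sum_jf_j+\sum_{\langle jl\rangle}v_{jl}$, where $v_{jl}$ contains the three links between two blocks and
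\begin{equation}
f_j=\frac U2\sum_{r\in j}\hat n_r(\hat n_r-1)-(4u+\mu)(\hat N_j-4)-6u .
\end{equation}
Since $\sum_r\hat n_r^2\ge\hat N_j^2/18$, we have $f_j\ge(2u-|\mu|)\hat N_j$ whenever $N_j\ge30$.

Let $v'_{jl}$ be the compression of $v_{jl}$ to $N_j,N_l\le30$. The difference $v_{jl}-v'_{jl}$ is Hermitian, conserves $N_j+N_l$, is bounded by $4t(N_j+N_l)$, and annihilates all states with $N_j,N_l\le29$. Therefore
\begin{equation}
v_{jl}-v'_{jl}\ge-8t\big(\hat N_j\mathbf 1_{N_j\ge30}+\hat N_l\mathbf 1_{N_l\ge30}\big).
\end{equation}
For small $\varepsilon$ we have $|\mu|+32t\le u$, and hence
\begin{equation}
\hat F\ge\hat H_{\rm blk}+\sum_jf'_j+\sum_{\langle jl\rangle}v'_{jl},
\end{equation}
where $f'_j=f_j$ for $N_j\le29$ and $f'_j=u$ otherwise. All primed terms have norm at most $Cu$.

Let $O$ stand for $\hat H_{\rm hc}$ or $\varepsilon K\hat W$. We apply Eq.~(\ref{eq:lemma}) with $g=\Delta$ and $\beta,\delta\le Cu$, where $q_j$ detects an atom outside the doublet of block $j$. Since $u^2/\Delta\le\varepsilon^2K$,
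\begin{equation}
\inf(\hat F-O)\ge\inf(H'_0+V'-O)-C\varepsilon^2KL .
\label{eq:red}
\end{equation}
The operator on the right acts on the doublet space. In $H_0'$ the energy of a block with $N_j\ge30$ is replaced by $u$. In $V'$ the tunneling is truncated as above and the $\mu$ term is dropped for such blocks.

\subsection{Bound on the Hofstadter energy}

From here on $q_j=1-\sum_s\hat\pi_{j,s}$, so that $H'_0\ge u\sum_jq_j$. We apply Eq.~(\ref{eq:lemma}) to $Z=V'-\hat H_{\rm hc}$, with $g=u$, $\beta,\delta\le CK$ and $\lambda=0$. With Eq.~(\ref{eq:red}) this gives
\begin{equation}
\hat F\ge\hat H_{\rm hc}-C\varepsilon KL .
\end{equation}
A polarized ground state of $\hat H_{\rm hc}$, used as a trial state, gives $F_{\min}\le E_{\rm hc}$. Since $\langle\hat F\rangle$ is conserved and $\hat H_{\rm hc}\ge E_{\rm hc}$, Eq.~(\ref{eq:energy}) holds at all times.

\subsection{Bound on the number of walls}

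The block energies in $H'_0$ are bounded integer multiples of $u$. We can therefore write $V'=\sum_aV_a$ with $[H'_0,V_a]=auV_a$ and a bounded range of integers $a$. Each $V_a$ is a sum of one- and two-block terms of norm at most $CK$. The operator $S=\sum_{a\ne0}V_a/(au)$ is anti-Hermitian and satisfies $[S,H'_0]=V_0-V'$. Taylor's formula gives
\begin{align}
&\ee^{S}(H'_0+V'-\varepsilon K\hat W)\ee^{-S}=H'_0+Z+Z_{\rm rem},\nonumber\\
&Z=V_0+[S,V_0]+\tfrac12[S,V'-V_0]-\varepsilon K\hat W .
\label{eq:sw}
\end{align}
The remainder is bounded by the norms of $[S,[S,V_a]]$ and $\varepsilon K[S,\hat W]$. Each consists of at most $CL$ local terms, so $\|Z_{\rm rem}\|\le C\varepsilon^2KL$.

The local terms of $V_0$ commute with $H'_0$ and have no matrix elements between $p_X$ and $q_X$. Equation~(\ref{eq:lemma}) thus applies to $Z$ with $g=u$, $\beta\le CK$ and $\delta\le C\varepsilon K$. Furthermore,
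\begin{equation}
pZp=pV_0p-\sum_{a>0}\frac{pV_{-a}V_ap}{au}-\varepsilon K\hat Wp=G-\varepsilon K\hat Wp,
\end{equation}
because a single hop reaches at most six atoms per block and is unaffected by the truncation. By Eq.~(\ref{eq:tension}), $\lambda\ge E(\Lambda)$, and with Eq.~(\ref{eq:red}) we obtain
\begin{equation}
\hat F\ge E(\Lambda)+\varepsilon K\hat W-C\varepsilon^2KL .
\end{equation}

For an upper bound on $F_{\min}$, compress $\hat F$ to doublet states with all $N_j\le30$. The block energies are again bounded integer multiples of $u$. The transformation~(\ref{eq:sw}), without the $\hat W$ term, therefore applies and produces the same $G$. The trial state $\ee^{-S}\chi_0$, with $\chi_0$ a ground state of $G(\Lambda)$, gives $F_{\min}\le E(\Lambda)+C\varepsilon^2KL$. Hence
\begin{equation}
\varepsilon K\hat W\le\hat F-F_{\min}+C\varepsilon^2KL ,
\end{equation}
and conservation of $\langle\hat F\rangle$ proves Eq.~(\ref{eq:walls}) at all times.

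\end{document}
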